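\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\m{\mathbb}
\def\C{\mathcal C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{Two topological types of quintics with\\ $15$ three-divisible cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a determinantal equation for a complete $2$-dimensional family of quintic surfaces with $15$ $3$-divisible cusps and a free action of $\m Z_5$. These surfaces are homeomorphic neither to the Van der Geer--Zagier quintic nor to Rito's quintic. Hence the family of quintics with $15$ $3$-divisible cusps is reducible. For the new surfaces and for the two known ones, the triple cover $X$ branched at the cusps is simply connected, so $X/\m Z_5$ is a surface of general type with $p_g=0$, $K^2=3$ and $\pi_1=\m Z_5$.
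\end{abstract}

\section{Introduction}

A set of cusps on a surface is $3$-divisible if it is the branch locus of a cyclic triple cover. On a quintic in $\m P^3$, a non-empty set of this kind has $12$, $15$ or $18$ elements (Tan \cite{Ta}). Barth and Rams \cite{BaRa} found the equations in the case of $12$ cusps and proved that these quintics form an irreducible family. Borisov and Rito \cite{BoRi} recently used these equations to reach $18$ cusps, and $20$ cusps have been excluded in \cite{BoRiRo}.

For $15$ cusps the triple cover $X$ has $K^2=15$ and $p_g=4$, and a free action of $\m Z_5$ on the quintic gives a surface $X/\m Z_5$ with $p_g=0$ and $K^2=3$. Two quintics with such an action appear in the literature. The first is due to Van der Geer and Zagier \cite{GeZa}, and the divisibility of its cusps to Barth \cite{Ba}. The second was found by Rito \cite{Ri}, who proved that it is not isomorphic to the first.

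We observe that both are hyperplane sections of the cuspidal threefold constructed in \cite{Ri}, so each is an equisingular deformation of the other. One could therefore expect an irreducible family, as for $12$ cusps. We prove that this is false. Theorem \ref{main} gives the equation of a $2$-dimensional family of $\m Z_5$-invariant quintics with $15$ $3$-divisible cusps. It is dense in a component of the moduli space, and its members are not even homeomorphic to the known examples. We also determine the fundamental groups, for the old and the new surfaces.

The equation is chosen so that the quintic locally parametrizes nilpotent $3\times3$ matrices, which produces the cusps. To study the topology we degenerate to a quintic with five triple points. This degeneration of Godeaux surfaces goes back to Persson \cite[Appendix 3]{Pe}; see also \cite{Al}. Its smoothings with $15$ $3$-divisible cusps fall into exactly two deformation classes, which we distinguish by the roots of a Hermitian lattice attached to $X$. We do not prove that every quintic with $15$ $3$-divisible cusps degenerates in this way, so further components are not excluded.

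Section \ref{s2} recalls the known examples, and Section \ref{s3} states the main theorem. Smoothings of triple points are studied in Section \ref{s4} and applied to our family in Section \ref{s5}. The lattices are compared in Section \ref{s6}, and Section \ref{s7} completes the proofs. Apart from the facts quoted from \cite{Ri}, no computer calculation is needed.

\bigskip
\noindent{\bf Notation}

The ground field is $\m C$, and a cusp is a singularity of type $\mathsf A_2$. We fix primitive roots of unity $\omega$ and $\zeta$ of orders $3$ and $5$, and put $\theta:=\omega-\omega^2$. The smooth locus of $S$ is $S^\circ$. Let $\C\subset\m P^{55}$ be the set of quintics with $15$ cusps and no other singularities. Two members of $\C$ are {\em equivalent} if they lie in the same connected component. Equivalent surfaces are homeomorphic.

\section{The two known quintics}\label{s2}

Let $W\subset\m P^4$ be defined by the coefficient of $u^5$ in $\prod_1^5(1-x_iu)^{1/2}$. Multiplied by $-256$, this is the $S_5$-invariant equation of \cite[\S5]{Ri}. It is shown there that $W$ is singular exactly along $15$ lines, the permutations of $(s:s:t:t:0)$, and that a general hyperplane section belongs to $\C$. So all hyperplane sections of $W$ which belong to $\C$ are equivalent.

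Put $x_i=\sum_{k=0}^4\zeta^{ik}X_k$ and write the product as $\exp\left(-\sum_k s_ku^k/2k\right)$, with $s_k=\sum x_i^k$. The section $X_0=0$ is $12s_5-5s_2s_3=s_1=0$, the Van der Geer--Zagier quintic. The section $X_4=0$, in the coordinates $(X_0,\ldots,X_3)=(2x,y,z,w)$, is
\begin{multline*}
3x^5-10x^3zw+30x^2(y^2w+yz^2)+60x(y^3z+yw^3)+15xz^2w^2\\
+4(y^5+z^5+w^5)+30yz^3w+70y^2zw^2=0.
\end{multline*}
The substitution $(y,z,w)\mapsto(-y,-\varphi^2z,\varphi w)$, with $\varphi=1+\zeta^2+\zeta^3$, turns this into the equation of \cite[Theorem 1]{Ri}.

We also need the coordinates $y_i$ given by $x_i=\sum_{j\ne i}y_j$. In terms of their elementary symmetric polynomials, $W$ is
\begin{equation}\label{W}
e_2e_3-2e_1e_4-2e_5=0.
\end{equation}
The coordinate points are triple points. The tangent cone at each is $e_1e_2-2e_3=0$, in the other four variables, and
\begin{equation}\label{cone}
4(e_1e_2-2e_3)=e_1^3-\prod_{j=2}^4(2y_1+2y_j-e_1).
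\end{equation}

\section{The $\m Z_5$-invariant surfaces}\label{s3}

Let $\m Z_5$ act on $\m P^3$ by $(x:y:z:w)\mapsto(\zeta x:\zeta^2y:\zeta^4z:\zeta^3w)$. Consider parameters satisfying
\begin{equation}\label{par}
1-\omega(a+b)(c+d)+\omega^2abcd=0.
\end{equation}
This equation is irreducible and linear in $d$. Set
$$\lambda:=a^2+ab+b^2,\qquad \mu:=(1+ac)(1+bd),\qquad v:=(x,y,z,w)^{\mathsf T},$$
$$B:=\begin{pmatrix}
-(1+ac)w&y&0&acx\\
bcy&-(1+bc)x&z&0\\
0&bdz&-(1+bd)y&w\\
x&0&adw&-(1+ad)z
\end{pmatrix},$$
$$D:=\begin{pmatrix}
0&0&-d\lambda&0\\0&0&0&a\mu\\c\lambda&0&0&0\\0&-b\mu&0&0
\end{pmatrix},\qquad
M:=\begin{pmatrix}0&v^{\mathsf T}D^{-1}\\ v&DB\end{pmatrix}.$$

\begin{theorem}\label{main}
For a general solution of (\ref{par}), let $S$ be the quintic $\det M=0$.
\begin{enumerate}
\item[(i)] The surface $S$ has $15$ cusps and no other singularities. The cusps are $3$-divisible and $\m Z_5$ acts freely on $S$.
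\item[(ii)] No hyperplane section of $W$ belonging to $\C$ is homeomorphic to $S$. This includes the Van der Geer--Zagier quintic and Rito's quintic.
\item[(iii)] The surfaces $S$ are dense in a rational $2$-dimensional component of the moduli space of members of $\C$ with a free action of $\m Z_5$.
\item[(iv)] For $S$ and for the two known quintics, the triple cover $X$ is simply connected. The quotient $X/\m Z_5$ is a smooth surface with $K$ ample, $p_g=0$, $K^2=3$ and $\pi_1=\m Z_5$.
\end{enumerate}
\end{theorem}

Label the rows and columns of $M$ by $0,1,2,4,3\in\m Z_5$, and write $x_k$ for the variable of weight $k$. Then $M_{ii}=0$ and $M_{ij}$ is a multiple of $x_{i-j}$, so $\det M$ is invariant.

The next lemma explains the choice of $M$. Put
$$A:=DB,\qquad \xi:=v^{\mathsf T}D^{-1},\qquad Q:=\xi v=\frac{d-c}{cd\lambda}\,xz+\frac{b-a}{ab\mu}\,yw.$$

\begin{lemma}\label{nil}
Suppose that (\ref{par}) holds and that $D$ is invertible. Near any point with $Q\ne0$ there is a holomorphic $3\times3$ matrix $A'$, of the same corank as $M$, such that
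$$\tr A'=\tr A'^2=0,\qquad \det M=-Q\det A'.$$
If $A'(p)=0$, then $N:={\rm diag}(0,1,1,1,1)$ pairs the left and right kernels of $M(p)$ perfectly. The derivative of $A'$ at $p$ in the direction $x$ is then $N^{-1}M(x)$, both forms being restricted to these kernels.
\end{lemma}

\begin{proof}
The diagonal of $A$ is zero, and
\begin{align*}
Bv&=(y^2-xw,\ z^2-xy,\ w^2-yz,\ x^2-zw)^{\mathsf T},\\
v^{\mathsf T}B&=\big(c(by^2-axw),\ b(dz^2-cxy),\ d(aw^2-byz),\ a(cx^2-dzw)\big).
\end{align*}
This gives $\xi Av=0$ and $\xi A^2v=abcd\lambda\mu(xz-yw)\,Q$. Moreover
$$\tfrac12\tr A^2=-ab\mu\big(\lambda(c^2+d^2)+\mu(1+ad)(1+bc)\big)xz-abcd\lambda\mu\,yw.$$
The polynomial $\lambda(c^2+cd+d^2)+\mu(1+ad)(1+bc)$ is the product of the left side of (\ref{par}) and its conjugate under $\omega\mapsto\omega^2$, so it vanishes. Hence $\xi A^2v=\frac12Q\tr A^2$.

In a frame adapted to $\m C^4=\langle v\rangle\oplus\ker\xi$, the matrix $M$ becomes
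$$\begin{pmatrix}0&Q&0\\1&0&\alpha\\0&\beta&A'\end{pmatrix},\qquad \alpha\beta=\tfrac12\tr A^2.$$
So $\tr A'=0$ and $\tr A'^2=\tr A^2-2\alpha\beta=0$. The claims on corank and determinant follow by row and column operations. Where $A'=0$, the right and left kernels consist of the vectors $(-\alpha u,0,u)$ and $(-u'\beta/Q,0,u')$. On them $N$ takes the value $u'u$, and the derivative of $M$ takes the value $u'(dA')u$.
\end{proof}

We will use the following standard fact (see \cite{Be}).
\begin{quote}
(D) If two matrices of linear forms have as determinant the equation of the same normal surface, and their kernels on its smooth locus are isomorphic, then they differ by left and right multiplication by constant invertible matrices.
\end{quote}
Indeed, their transposes are minimal presentations of the same graded module.

\section{Smoothing triple points}\label{s4}

A cubic surface with three cusps is projectively equivalent to $T=\{xyz=w^3\}$ \cite{BrWa}. We call it {\em tricuspidal}. It is a quotient $\m P^2/\m Z_3$, and $\pi_1(T^\circ)=\m Z_3$. On a smooth plane section $E$, the plane $w=0$ cuts three flexes. They form a coset $o+L$ of a subgroup $L\subset\Pic^0(E)$ of order $3$, and $\m P^2\to T$ restricts to the \'etale cover of $E$ defined by $L$.

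Conversely, three collinear flexes of a smooth plane cubic $E$ give an equation $l_1l_2l_3=l^3$ for $E$. So they determine a tricuspidal cubic through $E$, unique up to projectivities fixing the plane of $E$ pointwise. There are $12$ choices.

Let $S_0=\{F_0=0\}$ be a quintic whose singularities are $r\le5$ ordinary triple points $P_i$ in general position and $15-3r$ cusps. Let $E_i$ be the projectivized tangent cone at $P_i$, and choose tricuspidal cubics $T_i\supset E_i$. A {\em smoothing of type $(T_i)$} is a holomorphic family $F_t$, belonging to $\C$ for small $t\neq0$, with the following property. For some holomorphic $P_i(t)\to P_i$ and integers $k_i>0$, the function
$$t^{-3k_i}F_t\big(P_i(t)+t^{k_i}x\big),$$
written in an affine chart, tends to an equation of $T_i\setminus E_i$.

Let $\widetilde S$ be the blowup of $S_0$ at the $P_i$. Blowing up the ideals $(x-P_i(t),t^{k_i})$ in the total space replaces $S_0$ by $\widetilde S\cup T_1\cup\dots\cup T_r$. These components cross normally along the $E_i$, where the total space has local equation $uu'=t^{k_i}$.

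Consider the condition:
\begin{quote}
$(*)$ Quintics surject onto the direct sum of the spaces of $2$-jets at the $P_i$ and the Tjurina algebras of the cusps of $S_0$.
\end{quote}

\begin{lemma}\label{smooth}
If $(*)$ holds, smoothings of every type exist. The equivalence class of their fibres depends only on $S_0$ and the type, and it does not change when these vary continuously subject to $(*)$.
\end{lemma}

\begin{proof}
Choose quintics $G_{i\alpha}$ dual to the coefficients of the monomials $x^\alpha$, $|\alpha|\le2$, at the points $P_i$. For $F'$ triple at all the $P_i$, put
$$F=F'+\sum_{i,\alpha} t_i^{3-|\alpha|}c_{i\alpha}G_{i\alpha}.$$
The function $t_i^{-3}F(P_i+t_ix)$ is holomorphic in $(F',c,t_1,\ldots,t_r)$. When all $t_j$ vanish, it is the cubic part of $F'$ at $P_i$ plus $\sum_\alpha c_{i\alpha}x^\alpha$. Take as base point $F'=F_0$, $t_j=0$ and the $c_{i\alpha}$ which define $T_i$.

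The persistence of the cusps of $S_0$ and of the $T_i$ is given by $30$ equations. Their differentials in $(F',c)$ are independent, by $(*)$ and because the quadrics $x^2,xw,y^2,yw,z^2,zw$ span the Tjurina algebras of $xyz=w^3$. So they define a manifold $\mathcal Z$, submersive over the space of the $t_j$.

No other singularities appear when $\prod t_j\ne0$. This is clear on compact subsets of $S_0\setminus\{P_i\}$ and of $T_i\setminus E_i$, and in between it follows from the smoothness of $E_i$. Thus, near the base point, $\mathcal Z\cap\{\prod t_j\ne0\}$ is a connected family of members of $\C$. After a projectivity making the $P_i(t)$ constant, any smoothing of the given or of nearby data is an arc in $\mathcal Z$ with $t_i=t^{k_i}$.
\end{proof}

The Cremona map $y_i\mapsto1/y_i$ identifies the quintics triple at the four coordinate points with the cubics through these points. Those triple also at $(1:1:1:1)$ correspond to cones, and form a vector space of dimension $6=56-50$. So $(*)$ holds for $r=5$.

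We recall the geometry of these quintics (see \cite{EPS}, \cite{Pe}). The blowup of $\m P^3$ at $P_1,\ldots,P_5$ and along the ten lines joining them is $\overline M_{0,6}$ \cite{Ka}. It maps onto the quintic del Pezzo surface $\Sigma=\overline M_{0,5}$, and the fibres are the twisted cubics through the $P_i$. The above quintics are the preimages $S_E$ of the curves $E\in|-K_\Sigma|$. Let $\delta_{ij}$ be the ten lines of $\Sigma$ and, for $\{i,j,k,l,m\}=\{1,\ldots,5\}$, put
$$\psi_i:=\delta_{ij}+\delta_{ik}+\delta_{lm}\in\Pic(\Sigma).$$
These are the five plane models of $\Sigma$. One has $\sum\psi_i=-3K_\Sigma$, and the $\psi_i$ span a space of dimension $4$ modulo $3$.

Let $E$ be smooth. Then $S_E$ has five ordinary triple points and no other singularities, and $\widetilde S\to E$ is a ruled surface. The $E_i$ are disjoint sections, and the plane cubic $E_i$ is $E$ embedded by $\psi_i$. The lines $\ell_{ij}=P_iP_j$ are disjoint $(-1)$-curves on $\widetilde S$. The line $\ell_{ij}$ lies in the fibre over $E\cap\delta_{ij}$ and meets exactly two of the sections, $E_i$ and $E_j$. Write this fibre as $\ell_{ij}+C_{ij}$. The plane $P_1P_2P_3$ cuts the divisor
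\begin{equation}\label{plane}
C_{45}+\ell_{12}+\ell_{13}+\ell_{23}+E_1+E_2+E_3.
\end{equation}

A type for $S_E$ is given by five cosets $o_i+L_i$, with $3o_i\equiv\psi_i|_E$. We call it {\em admissible} if the $L_i$ are all equal to one group $L$. In that case we define
$$\varepsilon:=o_1+\dots+o_5+K_\Sigma|_E\ \in\ \Pic^0(E)[3]/L.$$

\begin{proposition}\label{pi1}
Let $S$ be a fibre of a smoothing of $S_E$. If the type is admissible, then $\pi_1(S^\circ)=\m Z_3$ and the $15$ cusps are $3$-divisible. Otherwise $S^\circ$ is simply connected.
\end{proposition}

\begin{proof}
By Lemma \ref{smooth} we may take $E$ in the pencil spanned by the two pentagons $\sum\delta_{i,i+1}$ and $\sum\delta_{i,i+2}$. Its base points are $\delta_{12}\cap\delta_{35}$ and the cyclic permutations of this point. The fibre over $\delta_{12}\cap\delta_{35}$ is a chain of three lines, and the middle one meets $\bigcup E_i$ in a single point, transversally, on $E_4$. So a meridian of $E_4$ is trivial in $U:=\widetilde S\setminus\bigcup E_i$. The same holds for each $E_i$, hence $\pi_1(U)=\pi_1(E)$.

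The surface $S^\circ$ is obtained by gluing $U$ to the $T_i^\circ\setminus E_i$ along circle bundles over the $E_i$. By van Kampen's theorem, $\pi_1(S^\circ)$ is the quotient of $\pi_1(E)$ by the kernels of the five surjections $\pi_1(E)\to\pi_1(T_i^\circ)=\m Z_3$. These kernels coincide exactly when the $L_i$ do. Finally, the local fundamental group of each cusp of $T_i$ surjects onto $\pi_1(T_i^\circ)$.
\end{proof}

\begin{proposition}\label{old}
The hyperplane sections of $W$ which belong to $\C$ are equivalent to the fibres of an admissible smoothing of $S_E$.
\end{proposition}

\begin{proof}
Consider the tricuspidal cubics through the four coordinate points, with cusps outside the coordinate planes. They form an irreducible family. Let $\mathcal B$ be the open set of their Cremona transforms whose only singularities are four ordinary triple points and three cusps.

Condition $(*)$ holds on $\mathcal B$. Indeed, cubics surject onto the three Tjurina algebras, and any cubic can be made to vanish at the four points by adding an element of the Jacobian ideal.

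By (\ref{W}), the section $y_5=0$ of $W$ is $e_2e_3-2e_1e_4=0$, the Cremona transform of the cubic (\ref{cone}). Its tangent cones are the smooth plane cubics $e_1e_2=2e_3$. It meets $y_4=0$ in the curve $y_1y_2y_3e_2=0$, which is singular only at coordinate points. So it belongs to $\mathcal B$. By (\ref{cone}), the sections $y_5=t\,l(y_1,\ldots,y_4)$, with $l$ general, form a smoothing of it.

Now take the manifold $\mathcal Z$ attached to $S_E$, and set $t_1=\dots=t_4=0$, $t_5\ne0$. This gives another member of $\mathcal B$, and each of its $12^4$ types is the continuation of a choice of $T_1,\ldots,T_4$ for $S_E$. Since $\mathcal B$ is connected, Lemma \ref{smooth} shows that a general section of $W$ is equivalent to a fibre of a smoothing of $S_E$. Its cusps are $3$-divisible \cite{Ba}, so the type is admissible by Proposition \ref{pi1}.
\end{proof}

\section{A degenerate member of the family}\label{s5}

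\begin{lemma}\label{cubic}
Let $A_1(x)+sZ$, with $(x,s)\in\m C^3\times\m C$, parametrize a $4$-dimensional subspace of $\mathfrak{sl}_3$ which is isotropic for the trace form. Suppose that the curve $E=\{\det A_1=0\}$ is smooth. Then $T=\{\det(A_1+sZ)=0\}$ is tricuspidal. If $\mathcal K$ is the kernel of the matrix on $T^\circ$, then $\mathcal K(1)$ has order $3$.
\end{lemma}

\begin{proof}
The cubic $T$ is normal because $E$ is smooth. Suppose it is a cone. Then divisor classes on $T$ are determined by their restriction to $E$. By (D) the matrix is equivalent to the pullback of $A_1$, so it vanishes at the vertex. This contradicts the assumption on the dimension.

On $T^\circ$ the matrix is nilpotent of rank $2$. The kernels of its powers filter $\mathcal O^3$ with quotients $\mathcal K,\mathcal K(1),\mathcal K(2)$, so $\mathcal K(1)^{\otimes3}$ is trivial. A section of $\mathcal K(1)|_E$ is a vector $u$ of linear forms with $A_1u=0$ on $E$, hence identically. So $u=0$ and $\mathcal K(1)$ is not trivial.

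Thus $T$ has rational double points, and their root lattice has index divisible by $3$ in its primitive closure in $\mathsf E_6$. The only such root sublattice is $3\mathsf A_2$.
\end{proof}

\begin{proposition}\label{new}
The family $\det M=0$ contains a surface $S_E$, with $E$ smooth, on which $\m Z_5$ acts freely. Every arc of solutions of (\ref{par}) through the corresponding point, with $abcd$ non-constant, is an admissible smoothing with $\varepsilon\ne0$.
\end{proposition}

\begin{proof}
{\em Step 1: the special member.} Take
$$c=d=1,\qquad ab=1,\qquad a+b=-\tfrac12.$$
Then (\ref{par}) holds, $\lambda=-3/4$ and $\mu=3/2$. Let $\eta^5=a$ and let $p$ be the point $(x,y,z,w)=(\eta,-2\eta^3,-\eta^2,2)$. We have $Q(p)\ne0$. Substituting, and using $2a^2+a+2=0$, one finds that the matrix with entries $A_{ij}(p)/(p_i\,\xi_j(p))$ is a non-zero multiple of $(f_i-f_j)$, where
$$(f_1,f_2,f_4,f_3)=(0,\ a,\ 2+2a,\ 1+2a).$$
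So after rescaling rows, columns and variables we have $p=(1,1,1,1)$ and
\begin{equation}\label{skew}
M_{ij}=m_{ij}x_{i-j},\qquad m_{i0}=-m_{0i}=1,\quad m_{ij}=f_i-f_j\quad(i,j\ne0).
\end{equation}
The matrix $M(p)=(m_{ij})$ is skew of rank $2$. Hence the quintic is triple at the five points of the orbit of $p$, which are in general position. So it is a surface $S_E$, with $P_1=p$.

The coefficient of $x_k^5$ is $\prod_i m_{i,i-k}$. It equals $\pm a(1+a)$ for $k=1,4$ and $\pm8a(1+a)$ for $k=2,3$. So the action is free.

We check that $E$ is smooth. By $(*)$, the invariant quintics triple at $p$ form a vector space of dimension $12-10=2$. This is the pencil spanned by the two pentagons. A pentagon corresponds to a product of five planes, for which the ratio of the coefficients of $x_2^5$ and $x_1^5$ is a cyclotomic unit. Our ratio is $\pm8$, so $E$ is not a pentagon.

The pentagons contribute $10$ to the Euler number $12$ of the elliptic surface defined by the pencil. So any other member has at most two singular points, and these are fixed by $\m Z_5$. But a fixed point of $E$ would give an invariant twisted cubic in $S_E$, and hence a fixed point on $S_E$. Thus $E$ is smooth.

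\smallskip
{\em Step 2: the arc is an admissible smoothing.} Let $A'(x,t)$ be the matrix of Lemma \ref{nil} near $p$, and let $A_1$ be the linear part of $A'(x,0)$. Since $\det A_1=0$ is the smooth cubic $E_1$, the image $V\subset\mathfrak{sl}_3$ of $A_1$ has dimension $3$. By the implicit function theorem there is $p(t)$ such that $A'(p(t),t)$ lies in a fixed complement of $V$.

This matrix is not identically zero. Otherwise $M(p(t))$ would have rank $2$, zero diagonal and all other entries non-zero, so it would be skew after rescaling its columns. This is impossible, because
\begin{equation}\label{inv1}
\frac{M_{12}M_{24}M_{43}M_{31}}{M_{21}M_{42}M_{34}M_{13}}=(abcd)^2
\end{equation}
is not identically $1$. So $A'(p(t),t)=t^kZ+O(t^{k+1})$ with $Z\notin V$, and
$$t^{-k}A'(p(t)+t^kx,t)\longrightarrow A_1(x)+Z.$$
The space $V+\m CZ$ is isotropic, so by Lemma \ref{cubic} the limit $T_1$ is tricuspidal.

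At each cusp of $T_1$ the matrix has rank $1$, since $\mathcal K(1)$ is not Cartier there. Near a matrix of rank $1$, the nilpotent cone is given inside the smooth hypersurface $\{\tr A'^2=0\}$ of $\mathfrak{sl}_3$ by an equation $g_1g_2=g_3^3$, where the $g_j$ are part of a coordinate system \cite{Sl}. The pullbacks of the $g_j$ are local coordinates for $t=0$, because $T_1$ has a cusp. So they remain coordinates for small $t$, and the three cusps persist.

The same holds at the other $P_i$ by symmetry, and there are no further singularities, as in Lemma \ref{smooth}. The type is $\m Z_5$-invariant. It is admissible because $\m Z_5$ acts on $E$ by translations.

\smallskip
{\em Step 3: $\varepsilon\ne0$.} Let $\iota$ be the involution $x_k\mapsto x_{-k}$. By (\ref{skew}), $M(\iota x)=-M(x)^{\mathsf T}$. So $\iota$ preserves $S_E$ and $p$. It inverts the action of $\m Z_5$, so it acts as $-1$ on $\Pic^0(E)$.

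For the given $L$ there are three $\m Z_5$-invariant types, determined by $o_1+L$. Translating $o_1$ by a $3$-torsion element changes $\varepsilon$ by five times that element. So exactly one of the three has $\varepsilon=0$, and this one is preserved by $\iota$. It suffices to show that $\iota$ does not preserve our coset $o_1+L$.

In the frame (\ref{skew}), the two kernels of $M(p)$ coincide and $N$ is diagonal. So $N$ is a non-degenerate symmetric form on this kernel. Let $\dagger$ be the corresponding adjoint. Lemma \ref{nil} gives $A_1(\iota x)=-A_1(x)^\dagger$. Hence $V^\dagger=V$, and $\iota(T_1)$ is the cubic $\det(A_1-sZ^\dagger)=0$.

Suppose that $\iota$ preserves $o_1+L$. Then $T_1$ and $\iota(T_1)$ differ by a projectivity fixing the plane $s=0$ pointwise. So
$$\det(A_1+sZ')=\det(A_1+sZ)\quad\text{for some }Z'\in\m C^*Z^\dagger+V.$$
By Lemma \ref{cubic}, the twisted kernels of these two matrices have order $3$. They agree on $E_1$, and the torsion of $\Pic(T_1^\circ)$ injects into $\Pic(E_1)$, so they are isomorphic. By (D), $A_1+sZ'=R(A_1+sZ)R'$ with $R,R'$ constant. Setting $s=0$ gives an automorphism of a line bundle on $E_1$, so $R'=R^{-1}$ is scalar and $Z'=Z$.

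Therefore $\dagger$ preserves the maximal isotropic subspace $V+\m CZ$ of the $8$-dimensional space $\mathfrak{sl}_3$. But $\dagger$ is an isometry of determinant $-1$, since its $(-1)$-eigenspace is $\mathfrak{so}_3$. So it exchanges the two families of maximal isotropic subspaces, a contradiction.
\end{proof}

\section{The lattice of the triple cover}\label{s6}

Let $S\in\C$ have $3$-divisible cusps and $\pi_1(S^\circ)=\m Z_3$. Its triple cover $X$ is smooth and simply connected, and $K_X$ is the pullback of a plane section. Since $e(S^\circ)=55-45=10$, we get $e(X)=45$, $K_X^2=15$ and $p_g(X)=4$. Let $\sigma$ generate the Galois group, and define
$$\Lambda:=H^2(X,\m Z)/H^2(X,\m Z)^\sigma,\qquad \langle k,k'\rangle:=-\sum_{j=0}^2\omega^j\,(k\cdot\sigma^jk').$$
This is an integral Hermitian lattice over $\m Z[\omega]$, with $\omega$ acting as $\sigma$. It has rank $10$ by the Lefschetz formula, as $b_2(X)=43$ and $\sigma$ has $15$ fixed points. It is positive definite by the Hodge index theorem, as $p_g(X)=p_g(S)$.

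A {\em root} is a vector $r\in\Lambda$ with $\langle r,r\rangle=2$. Let $m(S)$ be the largest number of pairwise non-proportional roots lying in a complex subspace of dimension $5$. This number is a topological invariant of $S$. Indeed, a homeomorphism preserves $S^\circ$ and lifts to the covers. The lift sends $\sigma$ to $\sigma^{\pm1}$, and it preserves the orientation because the signature is $-25$.

\begin{proposition}\label{latnew}
If $S$ is a fibre of an admissible smoothing of $S_E$ with $\varepsilon\ne0$, then $m(S)\le30$.
\end{proposition}

\begin{proof}
Let $\pi:E'\to E$ be the cover defined by $L$. Then $\sigma$ acts on $E'$ as translation by a generator $\tau$ of the kernel of the norm $\Nm:\Pic(E')\to\Pic(E)$. The surface $X$ degenerates to the union $X_0$ of $\widetilde X:=\widetilde S\times_EE'$ and five planes. The $i$-th plane is glued along the section $E_i'\cong E'$, and its lines cut the class $h_i=\pi^*o_i$, of norm $\psi_i|_E$.

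Choose a homomorphism $\rho:\Pic(\Sigma)\to\Pic(E')$ such that $\Nm\circ\rho$ is the restriction to $E$. Then $h_i=\rho(\psi_i)+\nu_i\tau$ with $\nu_i\in\m Z_3$. Changing $\rho$, we can add to $(\nu_i)$ any vector of sum zero. So we may assume
\begin{equation}\label{nu}
h_i=\rho(\psi_i)+\nu\tau\qquad(i=1,\ldots,5).
\end{equation}
Summing, and using $\pi^*\Nm=3$, we get $\pi^*\varepsilon=5\nu\tau$. So $\nu\ne0$.

From now on let $\ell_{ij},C_{ij}\subset\widetilde X$ denote the lifts lying over the point $\rho(\delta_{ij})$. By (\ref{nu}), the divisor
$$\sigma^\nu C_{45}+\ell_{12}+\ell_{13}+\ell_{23}$$
cuts $h_i$ on $E_i'$ for $i=1,2,3$, and it misses $E_4'$ and $E_5'$. So it glues with $\mathcal O(1)$ on the first three planes and $\mathcal O$ on the other two. We obtain a line bundle on $X_0$, and hence a class $k_{45}\in H^2(X,\m Z)$. Define the ten classes $k_{ij}$ in the same way.

By (\ref{plane}), on $X_0$ the sum $k_{ij}+\sigma k_{ij}+\sigma^2k_{ij}$ differs from the hyperplane class by exceptional divisors of the total space. So on $X$ it equals $K_X$. Intersection numbers can be computed on the components of $X_0$. Writing $[j]$ for $1$ if $j\equiv0\pmod 3$ and for $0$ otherwise, we find
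\begin{gather*}
k_{45}\cdot\sigma^jk_{45}=3-4[j],\qquad k_{45}\cdot\sigma^jk_{35}=2-[j],\\
k_{45}\cdot\sigma^jk_{12}=1+[j-\nu]+[j+\nu].
\end{gather*}
As $\nu\ne0$, the Gram matrix of the ten classes has $4$ on the diagonal and $1$ elsewhere. Renumber them $k_1,\ldots,k_{10}$. They form a basis of the complex span of $\Lambda$.

Let $r$ be a root. Since $\langle r,k_i\rangle\equiv-r\cdot K_X\pmod\theta$, we can write $\langle r,k_i\rangle=\gamma+\theta n_i$ with $\gamma,n_i\in\m Z[\omega]$. Put
$$\Gamma:=10\gamma+\theta\sum n_i,\qquad \Delta:=\sum_{i<j}|n_i-n_j|^2.$$
Inverting the Gram matrix gives
\begin{equation}\label{norm}
2=\frac13\Big(\sum|\langle r,k_i\rangle|^2-\frac{|\Gamma|^2}{13}\Big)=\frac\Delta{10}+\frac{|\Gamma|^2}{130}.
\end{equation}
So $\Delta\le20$. Hence at least eight of the $n_i$ are equal, and by changing $\gamma$ we make them zero. The other two are then zero or units. The possibilities are
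$$(\Delta,|\Gamma|^2)=(0,260),\ (9,143),\ (16,52),\ (17,39),\ (19,13),\ (20,0).$$
The numbers $260$ and $143$ are not norms from $\m Z[\omega]$. For $\Delta=17$ and $19$, the number $|\theta\sum n_i|^2$ is $9$ and $3$ respectively. This gives $0<|10\gamma|<10$, which is absurd. So $(n_i)$ is a unit times a root $\mathbf e_i\pm\mathbf e_j$ of $\mathsf D_{10}$.

The vector $(n_i)$ determines $r$. Indeed, for two roots with the same $(n_i)$ we have $10|\gamma-\gamma'|\le2\sqrt{52}$, so $|\gamma-\gamma'|\le1$. Their difference has norm $\frac{10}{13}|\gamma-\gamma'|^2$, which must be an integer.

Modulo $(1,\ldots,1)$, the vector $(n_i)$ depends linearly on $r$. So non-proportional roots in a $5$-dimensional space give distinct pairs of opposite roots in a subsystem of $\mathsf D_{10}$ of rank at most $6$. The largest such subsystem is $\mathsf D_6$, with $30$ pairs.
\end{proof}

\begin{proposition}\label{latold}
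If $S$ is a general hyperplane section of $W$, then $m(S)>30$.
\end{proposition}

\begin{proof}
By Propositions \ref{pi1} and \ref{old} and the Lefschetz theorem \cite{GoMa}, $\pi_1(W^\circ)=\pi_1(S^\circ)=\m Z_3$. Let $W'\to W^\circ$ be the universal cover.

Consider a general point of the line $(s:s:t:t:0)$. The equation of $W$ is even in $\alpha=x_1-x_2$ and in $\beta=x_3-x_4$. Its transversal quadratic part has rank $2$, and $\alpha,\beta$ play symmetric roles along the line. So in suitable equivariant coordinates it reads $\alpha^2-\beta^2=\gamma^3$, and the cover is
$$u_1^3=\alpha+\beta,\qquad u_2^3=\alpha-\beta,\qquad u_1u_2=\gamma.$$
This shows that transpositions act on $\pi_1(W^\circ)$ by inversion. Since $H^2(A_5,\m Z_3)=0$ and $A_5$ has index prime to $3$, the action of $S_5$ lifts to $W'$.

Over each point of $W^\circ\cap\{x_i=x_j\}$, the transposition $(ij)$ fixes exactly one point of $W'$. These points form a divisor, whose three translates are disjoint. Let $k_{ij}$ be the curve that it cuts on $X$. Then $k_{ij}+\sigma k_{ij}+\sigma^2k_{ij}=K_X$ and $k_{ij}\cdot K_X=5$.

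Over the cusp considered above, the translates of $k_{12}$ and $k_{34}$ are the six distinct lines $u_1^3\pm u_2^3=0$. The plane $x_1=x_2$ contains three cusps, so $k_{12}\cdot\sigma^{\pm1}k_{12}=3$ and $k_{12}^2=-1$. The transpositions $(12)$ and $(34)$ commute, so over a common fixed point in $W^\circ$ they fix the same point. Hence $k_{12}$ meets $\sigma^{\pm1}k_{34}$ only over one cusp. This gives $k_{12}\cdot\sigma^{\pm1}k_{34}=1$ and $k_{12}\cdot k_{34}=3$. Thus
$$\langle k_{12},k_{12}\rangle=4,\qquad\langle k_{12},k_{34}\rangle=-2.$$

The number $g=\langle k_{12},k_{13}\rangle$ does not depend on the general hyperplane. It is real, because $(45)$ preserves both divisors and inverts $\sigma$. Also $g\equiv-5\pmod\theta$. The Cauchy--Schwarz inequality for $k_{12}$ and $k_{34}+k_{35}+k_{45}$ gives $36\le4(12+6g)$. Finally $g<4$, since the $k_{ij}$ are not all equal in $\Lambda$. So $g=1$.

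Therefore the $k_{ij}$, $1\le i<j\le5$, can be identified with the vectors
$$\big(3\mathbf e_i+3\mathbf e_j-(1,\ldots,1)\big)/\sqrt3$$
in the $5$-dimensional subspace of $\m C^6$ of vectors with sum zero.

We now use a result of Edmonds \cite[Proposition 2.4]{Ed}. If a group of prime order acts on a closed simply connected $4$-manifold with non-empty fixed set, then the number of cyclotomic summands of $H^2$ is the first Betti number of the fixed set. Here this number is zero, so the kernel of $1+\sigma+\sigma^2$ on $H^2(X,\m Z)$ is the image of $1-\sigma$. Hence $k_{12}-\sigma k_{34}$ and $k_{12}-k_{13}$ are divisible by $\theta$ in $\Lambda$. Both have norm $6$, so the quotients are roots.

The first root is proportional to $(1,1,\omega^2,\omega^2,\omega,\omega)$, and permuting the first five coordinates gives $30$ non-proportional roots. The second is proportional to $\mathbf e_2-\mathbf e_3$, so it gives one more.
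\end{proof}

\section{$3$-divisibility and moduli}\label{s7}

The divisibility was checked separately for the two known quintics in \cite{Ba} and \cite{Ri}. In fact it follows from the existence of the action.

\begin{proposition}\label{mod}
The variety $\C$ is smooth of dimension $25$, so each of its components has $10$ moduli. If $S\in\C$ has a free action of $\m Z_5$, then its cusps are $3$-divisible. The moduli space of such surfaces has pure dimension $2$.
\end{proposition}

\begin{proof}
Consider a surface of degree $n$ in $\m P^3$ with isolated weighted homogeneous singularities, and let $\alpha$ be the least of their Arnold exponents. By Dimca and Saito \cite{DiSa}, every non-Koszul syzygy of its Jacobian ideal has degree at least $\alpha n-3$. If this degree exceeds $2n-7$, the surfaces of degree $n$ deform its singularities versally (see \cite[\S\S1--2]{Di} for both statements). Here $n=5$, $\alpha=4/3$ and $11/3>3$. So $\C$ is smooth of codimension $30$.

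A free action of $\m Z_5$ on $S$ is conjugate to the one of Section \ref{s3}, by the holomorphic Lefschetz formula. Taking invariants in the versality statement, the invariant members of $\C$ with free action form a smooth variety of codimension $6$ in the $\m P^{11}$ of invariant quintics. Its quotient by the diagonal torus has dimension $2$.

Let $G$ be the minimal resolution of $S/\m Z_5$. It has $K_G^2=1$ and $p_g=q=0$, so $K_G^\perp\subset{\rm Num}(G)$ is the lattice $\mathsf E_8$. The exceptional curves span a sublattice $3\mathsf A_2$. It is not primitive, because its discriminant group needs three generators while its orthogonal complement has rank $2$. A non-zero isotropic element of this group involves all three cusps. Pulling back to the resolution of $S$, which is simply connected, gives the $3$-divisibility of the $15$ cusps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
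The parameters for which $\det M=0$ belongs to $\C$ form a constructible set. The arc of Proposition \ref{new} can be chosen not to lie in any given proper closed subset of (\ref{par}). So a general $S$ is equivalent to a fibre of an admissible smoothing with $\varepsilon\ne0$, and the action on it is free. Now (i) follows from Proposition \ref{pi1}, and (ii) from Propositions \ref{latnew} and \ref{latold}.

Propositions \ref{pi1} and \ref{old} show that $X$ is simply connected in all the cases of (iv). The action of $\m Z_5$ lifts to $X$ because $3$ and $5$ are coprime, and it remains free. The invariants of the quotient follow from $K_X^2=15$ and $\chi(\mathcal O_X)=5$.

It remains to prove (iii). The class group of $S$ is countable. So by (D), up to rescaling rows and columns, $S$ has only countably many representations by a matrix of the form $(m_{ij}x_{i-j})$. The ratio (\ref{inv1}) and the ratio
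$$\frac{M_{14}M_{41}M_{23}M_{32}}{M_{21}M_{42}M_{34}M_{13}}=(1+ac)(1+bd)(1+ad)(1+bc)$$
are unchanged by rescaling rows, columns and variables. Put $u=ac+bd$, $u'=ad+bc$ and $\varpi=abcd$. The two ratios are $\varpi^2$ and $(1+u+\varpi)(1+u'+\varpi)$, while (\ref{par}) is the plane $1-\omega(u+u')+\omega^2\varpi=0$. So they are algebraically independent, and the family has two moduli. By Proposition \ref{mod} it is dense in a component. This component is a unirational surface, hence rational.
\end{proof}

Forgetting the action, we obtain the following.

\begin{theorem}
The family of quintics with $15$ $3$-divisible cusps and no other singularities is reducible. Exactly two of its irreducible components contain the fibres of smoothings of the surfaces $S_E$. One contains the general hyperplane section of $W$, and the other contains the surfaces of Theorem \ref{main}.
\end{theorem}

\begin{proof}
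Since $\C$ is smooth, its connected components are irreducible. By (\ref{nu}), a smooth curve $E$ with an admissible type is determined by $(E',\sigma,\rho)$ and $\nu\in\m Z_3$. Regard $\Sigma$ as the blowup of $\m P^2$ at four points. Then $\rho$ amounts to a class of degree $3$ and four points on $E'$, subject only to the open condition that their norms give four points in general position on a plane cubic. The pairs $(E',\sigma)$ form an irreducible family, and so do the triples $(E',\sigma,\rho)$.

By Lemma \ref{smooth}, the equivalence class of the smoothing depends only on $\nu$. Replacing $\sigma$ by $\sigma^{-1}$ changes the sign of $\nu$, so there are at most two classes. By Propositions \ref{old} and \ref{new} and Theorem \ref{main}(ii), there are exactly two, and they contain the stated surfaces.
\end{proof}

\begin{thebibliography}{BoRiRo}

\bibitem[Al]{Al}
T.~Alexandrou, {\em On the Brauer group of a generic Godeaux surface}, arXiv:2207.08042.

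\bibitem[Ba]{Ba}
W.~Barth, {\em A quintic surface with 15 three-divisible cusps}, preprint, Erlangen (2000).

\bibitem[BaRa]{BaRa}
W.~Barth and S.~Rams, {\em Equations of low-degree projective surfaces with three-divisible sets of cusps}, Math. Z. {\bf 249} (2005), 283--295.

\bibitem[Be]{Be}
A.~Beauville, {\em Determinantal hypersurfaces}, Michigan Math. J. {\bf 48} (2000), 39--64.

\bibitem[BoRi]{BoRi}
L.~Borisov and C.~Rito, {\em Quintic surfaces with 18 cusps}, arXiv:2608.12305.

\bibitem[BoRiRo]{BoRiRo}
L.~Borisov, C.~Rito and X.~Roulleau, {\em Non-existence of quintic surfaces with 20 cusps and of canonical maps of degree 9 in Beauville's second case}, arXiv:2611.37911.

\bibitem[BrWa]{BrWa}
J.~W.~Bruce and C.~T.~C.~Wall, {\em On the classification of cubic surfaces}, J. London Math. Soc. (2) {\bf 19} (1979), 245--256.

\bibitem[Di]{Di}
A.~Dimca, {\em Versality, bounds of global Tjurina numbers and logarithmic vector fields along hypersurfaces with isolated singularities}, arXiv:1904.00686.

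\bibitem[DiSa]{DiSa}
A.~Dimca and M.~Saito, {\em Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points}, arXiv:1403.4563.

\bibitem[Ed]{Ed}
A.~L.~Edmonds, {\em Aspects of group actions on four-manifolds}, Topology Appl. {\bf 31} (1989), 109--124.

\bibitem[EPS]{EPS}
S.~Endra\ss, U.~Persson and J.~Stevens, {\em Surfaces with triple points}, J. Algebraic Geom. {\bf 12} (2003), 367--404.

\bibitem[GeZa]{GeZa}
G.~van der Geer and D.~Zagier, {\em The Hilbert modular group for the field $\m Q(\sqrt{13})$}, Invent. Math. {\bf 42} (1977), 93--133.

\bibitem[GoMa]{GoMa}
M.~Goresky and R.~MacPherson, {\em Stratified Morse theory}, Springer, 1988, Part II.

\bibitem[Ka]{Ka}
M.~Kapranov, {\em Chow quotients of Grassmannians I}, Adv. Soviet Math. {\bf 16} (1993), Part 2, 29--110.

\bibitem[Pe]{Pe}
U.~Persson, {\em On degenerations of algebraic surfaces}, Mem. Amer. Math. Soc. {\bf 11} (1977), no.~189.

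\bibitem[Ri]{Ri}
C.~Rito, {\em Cuspidal quintics and surfaces with $p_g=0$, $K^2=3$ and $5$-torsion}, LMS J. Comput. Math. {\bf 19} (2016), 42--53.

\bibitem[Sl]{Sl}
P.~Slodowy, {\em Simple singularities and simple algebraic groups}, Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem[Ta]{Ta}
S.-L.~Tan, {\em Cusps on some algebraic surfaces and plane curves}, in Complex Analysis, Complex Geometry and Related Topics -- Namba 60 (2003), 106--121.

\end{thebibliography}

\end{document}
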